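\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Hw}{\mathcal{H}_{w}^{1}}
\newcommand{\Res}{(\mathcal{H}_{w}^{1})^{\neg}}
\newcommand{\Dec}{\mathcal{D}(\mathcal{Q},L^{p},\ell_{u}^{q})}
\newcommand{\FL}[2]{\|#1\|_{\mathcal{F}L^{#2}}}
\DeclareMathOperator{\Co}{Co}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A Short Proof that Wavelet Coorbit Spaces are Decomposition Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Führ and Voigtlaender states that, for an admissible dilation
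group $H$, the Fourier transform maps the wavelet coorbit space
$\Co(L_{v}^{p,q})$ over $\R^{d}\rtimes H$ isomorphically onto a decomposition
space $\Dec$. We give a short proof, for all $p,q\in[1,\infty]$, all moderate
weights and all induced decomposition coverings.

Both norms are weighted $L^{q}$-norms of functions on $H$, and each of these
two functions is bounded pointwise by finitely many right translates of the
other. This holds for every distribution on the dual orbit, and the case
$p=q=1$ also relates the two reservoirs. The proof uses no Calderón condition,
reproducing formula or atomic decomposition.
\end{abstract}
\maketitle

\section{Introduction}

A matrix group $H\leq{\rm GL}(\R^{d})$ with an open dual orbit $\Orb$ offers
two ways of measuring the smoothness of a function $f$. One can take a weighted
mixed norm of the continuous wavelet transform $W_{\psi}f$ on
$\R^{d}\rtimes H$, which leads to the \textbf{coorbit spaces} of Feichtinger
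and Gröchenig \cite{FG}. Or one can cut $\widehat{f}$ into pieces along a
covering $(h_{i}^{-T}Q)_{i\in I}$ of $\Orb$ and sum the $\F L^{p}$-norms of the
pieces, which leads to the \textbf{decomposition spaces} of Feichtinger and
Gröbner \cite{FGr}. Führ and Voigtlaender \cite[Theorems 37 and 43]{FV} proved
that the Fourier transform is an isomorphism
\[
\F:\Co(L_{v}^{p,q})\to\Dec .
\]
This result is the basis for comparing the coorbit spaces of different dilation
groups, see for example \cite{FvVV}.

One of the two norm estimates follows quickly from Young's inequality. The work
lies in the other one, which bounds the decomposition norm by the coorbit norm,
and in the fact that the two spaces are defined inside different reservoirs of
distributions. For the first problem, \cite{FV} builds a special partition of
unity from the Calderón condition, proves the estimate for Schwartz functions,
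and extends it by the atomic decomposition theorem and a Fatou property. For
the second, it extends the reproducing formula to distributions and then uses
Wiener amalgam spaces on $\R^{d}\rtimes H$ and the correspondence principle of
coorbit theory. Führ and van Velthoven \cite{FvV} generalized the theorem to
integrably admissible groups, and theirs is the simplest earlier proof that we
know. They take distributions on $\Orb$ as the reservoir from the start and use
a density theorem for decomposition spaces from \cite{RvVV}. They still
construct an explicit partition of unity and extend the reproducing formula,
and the comparison with the classical coorbit space is a separate step.

The proof given here needs none of these tools. For a distribution $T$ on
$\Orb$ and an arbitrary bounded partition of unity $(\varphi_{i})_{i\in I}$, we
compare two functions on $H$:
\[
N(h)=\FL{\overline{\widehat{\psi}(h^{T}\cdot)}\,T}{p}
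\qquad\text{and}\qquad
S=\sum_{i\in I}\FL{\varphi_{i}T}{p}\,\mathbf{1}_{h_{i}V},
\]
where the sets $h_{i}V$ are disjoint. Finitely many dilates of $\widehat{\psi}$
have no common zero on a given compact subset of $\Orb$. Dividing by them
replaces the Calderón integral by a finite sum, and bounds $S$ by finitely many
right translates of $N$. A finite sum can be multiplied by any distribution, so
$T$ never has to be approximated. A similar bound holds in the other direction,
and the norm equivalence follows. Its case $p=q=1$ describes the test space
$\Hw$ of coorbit theory, after which Hölder's inequality shows that every
element of $\Dec$ comes from a functional on $\Hw$.

The ingredients have a history. The comparison of a continuous control function
with a discrete norm is modelled on Feichtinger's treatment of Wiener amalgam
spaces \cite{F83}; see also \cite{F87} and the survey \cite{F26}. Local
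division goes back to Wiener, and step functions on a group and their right
translates are used in \cite[Section 3]{FG}. For the light cone, the two norms
are compared in \cite[Section 5]{CO}. Our bound for $N$ in terms of $S$ is a
shortened form of \cite[Lemma 41]{FV}, and Lemma \ref{lem:pairing} combines the
easy half of the duality theory of \cite{FGr} with a Nikolskii-type estimate.
Our contribution is the observation that these elementary devices suffice for
the whole theorem. All of these steps are proved below.

\section{Notation and Preliminaries}\label{sec:prelim}

Our assumptions are those of \cite{FV}. The group $H\leq{\rm GL}(\R^{d})$ is
closed, with left Haar measure ${\rm d}h$. For some $\xi_{0}\in\R^{d}$, the
\textbf{dual orbit} $\Orb=H^{T}\xi_{0}$ is open and of full measure, and the
stabilizer $H_{\xi_{0}}=\{h\in H: h^{T}\xi_{0}=\xi_{0}\}$ is compact. The
\textbf{quasi-regular representation} of $G=\R^{d}\rtimes H$ and the
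\textbf{wavelet transform} are given by
\[
\pi(x,h)\psi=|\det h|^{-1/2}\psi\big(h^{-1}(\cdot-x)\big),\qquad
W_{\psi}g(x,h)=\langle g,\pi(x,h)\psi\rangle\qquad(g,\psi\in L^{2}(\R^{d})).
\]
Throughout, $p,q\in[1,\infty]$, and $p'$ is conjugate to $p$. We write
$A\lesssim A'$ if $A\leq CA'$, and $A\asymp A'$ if also $A'\lesssim A$. The
constant $C$ may depend on the fixed data (group, exponents, weights, covering,
partition of unity, windows), but not on the variables $T,f,g,h,i$. Norms are
allowed to be infinite.

\subsection*{Fourier norms}
Let $e_{x}(\xi)=e^{2\pi i\langle x,\xi\rangle}$ and
$\F g(\xi)=\widehat{g}(\xi)=\int g\,e_{-\xi}\,{\rm d}x$. We write
$\D(\Orb)=C_{c}^{\infty}(\Orb)$, $\D'(\Orb)$ for the distributions on $\Orb$,
and $\Z=\F^{-1}(\D(\Orb))$. A compactly supported distribution $R$ has the
smooth inverse Fourier transform $\F^{-1}R(x)=R(e_{x})$, and we put
$\FL{R}{p}=\|\F^{-1}R\|_{L^{p}}$. For $a\in\D(\Orb)$ we have
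$\FL{\overline{a}}{p}=\FL{a}{p}$, and the inequalities of Young and Hölder read
\begin{equation}\label{eq:young}
\FL{aR}{p}\leq\FL{a}{1}\FL{R}{p},\qquad|R(a)|\leq\FL{R}{p}\FL{a}{p'}.
\end{equation}
For $h,k\in H$, the dilates $a_{h}:=a(h^{T}\cdot)\in\D(\Orb)$ satisfy
\begin{equation}\label{eq:dilate}
(a_{k})_{h}=a_{hk},\qquad\FL{a_{h}}{1}=\FL{a}{1},\qquad
\FL{a_{h}}{p'}=|\det h|^{-1/p}\FL{a}{p'}.
\end{equation}

\subsection*{Weights}
Let $v:H\to(0,\infty)$ be measurable with
$v(khl)\leq v_{0}(k)v(h)v_{0}(l)$ for all $k,h,l\in H$, where
$v_{0}:H\to(0,\infty)$ is measurable, locally bounded and submultiplicative.
The space $L_{v}^{p,q}(G)$ has the norm
\[
\|F\|_{L_{v}^{p,q}}
=\big\|h\mapsto|\det h|^{-1/q}\,v(h)\,\|F(\cdot,h)\|_{L^{p}}\big\|_{L^{q}(H)},
\]
and $L_{v}^{1}=L_{v}^{1,1}$. With $\rho^{+}(h)=\max\{\rho(h),\rho(h^{-1})\}$
and the modular function $\Delta_{H}$, the \textbf{control weight} used in
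\cite{FV} is
\[
w=v_{0}(1_{H})\cdot v_{0}^{+}\cdot|\det|^{+}\cdot\Delta_{H}^{+}.
\]
It is measurable, locally bounded and submultiplicative, since each factor is.
We abbreviate
\[
m(h)=|\det h|^{\frac{1}{2}-\frac{1}{q}}\,v(h),\qquad
\omega(h)=|\det h|^{-\frac{1}{2}}\,w(h),
\]
so that $m$ turns into $\omega$ when $(p,q,v)$ is replaced by $(1,1,w)$.

Two properties of these weights will be used. First, the hypotheses give
directly that for each compact $M\subset H$,
\begin{equation}\label{eq:moderate}
m(hk)\asymp m(h)\quad\text{and}\quad\omega(hk)\asymp\omega(h)
\qquad(h\in H,\ k\in M).
\end{equation}
Second, we have $v(1_{H})\leq v_{0}(h^{-1})v(h)v_{0}(1_{H})$,
$|\det h|^{\frac{1}{q}-\frac{1}{p}}\leq|\det|^{+}(h)$ and
$1\leq\Delta_{H}^{+}(h)$. Multiplying these inequalities yields
\begin{equation}\label{eq:control}
|\det h|^{-1/p}\lesssim m(h)\,\omega(h)\qquad(h\in H).
\end{equation}

\subsection*{Coorbit spaces}
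Fix any $\psi\in\Z\setminus\{0\}$. Let $\Hw$ be the space of all
$g\in L^{2}(\R^{d})$ with $\|g\|_{\Hw}:=\|W_{\psi}g\|_{L_{w}^{1}}<\infty$. The
\textbf{reservoir} $\Res$ is the Banach space of bounded antilinear functionals
on $\Hw$. Lemma \ref{lem:dense} will show that $\Hw$ contains the
$\pi$-invariant space $\Z$. For $f\in\Res$ we may therefore define
\[
W_{\psi}f(x,h)=f(\pi(x,h)\psi),\qquad
(\F f)(\gamma)=f(\F^{-1}\overline{\gamma})\quad(\gamma\in\D(\Orb)),
\]
which extends both transforms from $L^{2}(\R^{d})$. The \textbf{coorbit space}
is
\[
\Co(L_{v}^{p,q})=\big\{f\in\Res:\
\|f\|_{\Co}:=\|W_{\psi}f\|_{L_{v}^{p,q}}<\infty\big\}.
\]
The general definition admits every $\psi\in L^{2}\setminus\{0\}$ with
$W_{\psi}\psi\in L_{w}^{1}$, and all such $\psi$ give the same spaces $\Hw$ and
$\Co(L_{v}^{p,q})$ with equivalent norms \cite[Section 4]{FG}. As in \cite{FV},
this is why we may take $\psi\in\Z$. Our proofs apply to every nonzero
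$\psi\in\Z$ and use no result of coorbit theory.

Section \ref{sec:covering} defines the decomposition spaces and proves the two
finite expansions on which everything rests. Section \ref{sec:norms} deduces
the norm equivalence, and Section \ref{sec:iso} treats the reservoir and
completes the proof.

\section{Induced coverings and two finite expansions}\label{sec:covering}

We begin with the well-known properness of the dual action, cf.\
\cite[Lemmas 6 and 18]{FV}.

\begin{lem}\label{lem:proper}
For compact $K_{1},K_{2}\subset\Orb$, the set
$((K_{1},K_{2})):=\{k\in H: k^{T}K_{1}\cap K_{2}\neq\varnothing\}$ is
relatively compact in $H$.
\end{lem}

\begin{proof}
A continuous transitive action of a $\sigma$-compact locally compact group on a
locally compact Hausdorff space has open orbit maps \cite[Section 2.6]{Fol}.
Hence $K_{1}\cup K_{2}\subset M^{T}\xi_{0}$ for some compact $M\subset H$. If
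$k^{T}l_{1}^{T}\xi_{0}=l_{2}^{T}\xi_{0}$ with $l_{1},l_{2}\in M$, then
$l_{1}kl_{2}^{-1}\in H_{\xi_{0}}$. Thus
$((K_{1},K_{2}))\subset M^{-1}H_{\xi_{0}}M$.
\end{proof}

From now on, $\mathcal{Q}=(h_{i}^{-T}Q)_{i\in I}$ is an arbitrary
\textbf{decomposition covering of $\Orb$ induced by $H$} in the sense of
\cite{FV}. We need only the following parts of that definition.
\begin{enumerate}
\item $\overline{Q}$ is a compact subset of $\Orb$, and the sets
$Q_{i}=h_{i}^{-T}Q$ cover $\Orb$.
\item There is a compact unit neighborhood $V\subset H$ for which the sets
$h_{i}V$ are pairwise disjoint. In particular, $I$ is countable.
\item There is a \textbf{bounded admissible partition of unity} (BAPU), that
is, a family of functions $\varphi_{i}\in\D(\Orb)$ vanishing outside $Q_{i}$,
with $\sum_{i}\varphi_{i}=1$ on $\Orb$ and
$B:=\sup_{i}\FL{\varphi_{i}}{1}<\infty$.
\end{enumerate}
Fix any such BAPU and put $u_{i}=m(h_{i})$. The \textbf{decomposition space} is
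\[
\Dec=\Big\{T\in\D'(\Orb):\
\|T\|_{\D}:=\big\|\big(u_{i}\FL{\varphi_{i}T}{p}\big)_{i\in I}\big\|_{\ell^{q}}
<\infty\Big\}.
\]
In \cite{FV}, the weight may be any discretization of any \textbf{transplant}
of $h\mapsto m(h^{-1})$ to $\Orb$. Such a weight has the form
$(m(t_{i}^{-1}))_{i\in I}$ with $t_{i}\in H$ and $t_{i}^{T}\xi_{0}\in Q_{i}$.
Then $t_{i}h_{i}\in((\{\xi_{0}\},\overline{Q}))$, so Lemma \ref{lem:proper} and
\eqref{eq:moderate} give
$m(t_{i}^{-1})\asymp m(t_{i}^{-1}t_{i}h_{i})=u_{i}$. All these weights
therefore define the same space, with equivalent norms.

The next lemma expands the partition of unity in terms of the dilates of a
window, and conversely.

\begin{lem}\label{lem:expand}
Let $a\in\D(\Orb)\setminus\{0\}$.
\begin{enumerate}
\item[(a)] There are $k_{1},\dots,k_{r}\in H$ and
$c^{1},\dots,c^{r}\in\D(\Orb)$ such that
\[
\varphi_{i}=\sum_{\nu=1}^{r}\varphi_{i}\,(c^{\nu})_{h}\,a_{hk_{\nu}}
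\qquad\text{for all }i\in I\text{ and }h\in h_{i}V.
\]
\item[(b)] For $h\in H$ let $I_{h}=\{i\in I:\varphi_{i}a_{h}\not\equiv0\}$, so
that $a_{h}=\sum_{i\in I_{h}}\varphi_{i}a_{h}$. There are
$l_{1},\dots,l_{s}\in H$ such that for all $h\in H$ and $i\in I_{h}$, the set
$h_{i}V$ contains one of the points $hl_{1},\dots,hl_{s}$. In particular,
$|I_{h}|\leq s$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Since $\Orb$ is a single orbit, the open sets $\{a_{k}\neq0\}$, $k\in H$,
cover it. Choose $k_{1},\dots,k_{r}$ such that the corresponding sets cover the
compact set $V^{T}\overline{Q}$. Choose
$\theta^{\nu}\in C_{c}^{\infty}(\{a_{k_{\nu}}\neq0\})$ with
$\sum_{\nu}\theta^{\nu}=1$ on $V^{T}\overline{Q}$, and put
$c^{\nu}=\theta^{\nu}/a_{k_{\nu}}$, extended by zero. Then
$\sum_{\nu}c^{\nu}a_{k_{\nu}}=1$ on $V^{T}\overline{Q}$. For $h\in h_{i}V$ we
have $h^{T}Q_{i}\subset V^{T}Q$, and hence
$\sum_{\nu}(c^{\nu})_{h}\,a_{hk_{\nu}}=1$ on $Q_{i}$. Now multiply by
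$\varphi_{i}$.

(b) By Lemma \ref{lem:proper}, finitely many sets
$Vl_{1}^{-1},\dots,Vl_{s}^{-1}$ cover $((\overline{Q},\supp a))$. If
$i\in I_{h}$, there is $\xi$ with $h_{i}^{T}\xi\in Q$ and
$h^{T}\xi\in\supp a$. Thus $h_{i}^{-1}h\in((\overline{Q},\supp a))$, and so
$hl_{\nu}\in h_{i}V$ for some $\nu$. Different $i$ require different $\nu$,
because the sets $h_{i}V$ are disjoint.
\end{proof}

If $K\subset\Orb$ is compact, we can apply (b) with $h=1_{H}$ and with $a=1$ on
$K$. This shows that all but finitely many $\varphi_{i}$ vanish on $K$.

\section{Equivalence of the two norms on $\D'(\Orb)$}\label{sec:norms}

In this section we compare the two norms for an arbitrary distribution, leaving
aside whether it comes from the reservoir.

\begin{prop}\label{prop:norms}
Let $a\in\D(\Orb)\setminus\{0\}$. For $T\in\D'(\Orb)$ put
$N(h)=\FL{a_{h}T}{p}$. Then
\[
\|mN\|_{L^{q}(H)}\asymp\|T\|_{\D}
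\qquad\text{and}\qquad
\sup_{h\in H}m(h)N(h)\lesssim\|T\|_{\D}.
\]
The same holds with $(1,1,\omega)$ in place of $(p,q,m)$.
\end{prop}

\begin{proof}
The map $(x,h)\mapsto e_{x}a_{h}$ is continuous into $\D(\Orb)$. Hence
$\F^{-1}(a_{h}T)(x)=T(e_{x}a_{h})$ is continuous in $(x,h)$, and $N$ is lower
semicontinuous by Fatou's lemma, in particular measurable.

Let $S:H\to[0,\infty]$ be equal to $\FL{\varphi_{i}T}{p}$ on $h_{i}V$, and zero
outside these sets. Multiply the two expansions of Lemma \ref{lem:expand} by
$T$ and apply \eqref{eq:young} and \eqref{eq:dilate}. For every $h\in H$, this
gives
\begin{align}
S(h)&\leq B\sum_{\nu=1}^{r}\FL{c^{\nu}}{1}\,N(hk_{\nu}),\label{eq:SN}\\
N(h)&\leq\FL{a}{1}\sum_{i\in I_{h}}\FL{\varphi_{i}T}{p}
\leq\FL{a}{1}\sum_{\nu=1}^{s}S(hl_{\nu}).\label{eq:NS}
\end{align}
A fixed right translation multiplies Haar measure by a constant and, by
\eqref{eq:moderate}, changes $m$ by a bounded factor. Therefore \eqref{eq:SN}
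and \eqref{eq:NS} yield
\[
\|mN\|_{L^{q}(H)}\asymp\|mS\|_{L^{q}(H)}
\qquad\text{and}\qquad\sup_{H}mN\lesssim\sup_{H}mS.
\]
The sets $h_{i}V$ are disjoint and have the same finite positive measure, and
$m\asymp u_{i}$ on $h_{i}V$. Thus $\|mS\|_{L^{q}(H)}\asymp\|T\|_{\D}$ and
$\sup_{H}mS\lesssim\|T\|_{\D}$. Apart from measurability, the only property of
$m$ that we used is \eqref{eq:moderate}, which $\omega$ shares.
\end{proof}

To relate this to wavelets, take $a=\overline{\widehat{\psi}}$ from now on.
Then $\overline{\F(\pi(x,h)\psi)}=|\det h|^{1/2}e_{x}a_{h}$. For
$T\in\D'(\Orb)$ we set
\[
\mathcal{W}T(x,h):=T\big(\overline{\F(\pi(x,h)\psi)}\big)
=|\det h|^{1/2}\,\F^{-1}(a_{h}T)(x).
\]
Proposition \ref{prop:norms} now reads
\begin{equation}\label{eq:main}
\|\mathcal{W}T\|_{L_{v}^{p,q}}=\|mN\|_{L^{q}(H)}\asymp\|T\|_{\D}
\qquad\text{for all }T\in\D'(\Orb).
\end{equation}
For $g\in L^{2}(\R^{d})$, Plancherel's theorem gives
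$W_{\psi}g=\mathcal{W}\widehat{g}$. The case $(1,1,\omega)$ of the proposition
thus becomes
\begin{equation}\label{eq:test}
\|g\|_{\Hw}=\int_{H}\omega(h)\FL{a_{h}\widehat{g}}{1}\,{\rm d}h
\asymp\sum_{i\in I}\omega(h_{i})\FL{\varphi_{i}\widehat{g}}{1}
\qquad\text{for all }g\in L^{2}(\R^{d}).
\end{equation}

\section{Identification of the coorbit space with the decomposition space}
\label{sec:iso}

It remains to see that each element of $\Dec$ is the Fourier transform of
exactly one element of $\Res$. The first lemma of this section gives
uniqueness, and the second gives existence.

\begin{lem}\label{lem:dense}
\begin{enumerate}
\item[(a)] For each compact $K\subset\Orb$ there is $C_{K}<\infty$ such that
$\|g\|_{\Hw}\leq C_{K}\|g\|_{L^{1}}$ for all $g\in L^{1}(\R^{d})$ with
$\supp\widehat{g}\subset K$.
\item[(b)] $\Z$ is a dense subspace of $\Hw$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Such a $g$ lies in $L^{2}$, since $\widehat{g}$ is bounded with compact
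support. Only finitely many indices, determined by $K$, contribute to the sum
in \eqref{eq:test}, and $\FL{\varphi_{i}\widehat{g}}{1}\leq B\|g\|_{L^{1}}$.

(b) Part (a) shows $\Z\subset\Hw$. Let $g\in\Hw$. Choose finite sets $J_{n}$
increasing to $I$, and define $g_{n}$ by
$\widehat{g_{n}}=\sum_{i\in J_{n}}\varphi_{i}\widehat{g}$. By Lemma
\ref{lem:expand}(b), the function
\[
a_{h}(\widehat{g}-\widehat{g_{n}})
=\sum_{i\in I_{h}\setminus J_{n}}\varphi_{i}\,a_{h}\widehat{g}
\]
has $\F L^{1}$-norm at most $sB\FL{a_{h}\widehat{g}}{1}$, and for fixed $h$ it
vanishes once $n$ is large. Dominated convergence in the integral in
\eqref{eq:test} gives $g_{n}\to g$ in $\Hw$.

So it suffices to approximate a fixed $g_{n}$. We have $g_{n}\in L^{1}$,
because the sum in \eqref{eq:test} is finite for $g$. Take $b\in\D(\Orb)$ with
$b=1$ on $\supp\widehat{g_{n}}$, and Schwartz functions $\sigma_{j}\to g_{n}$
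in $L^{1}$. The functions $(\F^{-1}b)\ast\sigma_{j}\in\Z$ converge to
$(\F^{-1}b)\ast g_{n}=g_{n}$ in $L^{1}$. By (a) with $K=\supp b$, they also
converge in $\Hw$.
\end{proof}

\begin{lem}\label{lem:pairing}
For $T\in\Dec$ and $g\in\Z$ we have
$\big|T\big(\overline{\widehat{g}}\big)\big|\lesssim\|T\|_{\D}\,\|g\|_{\Hw}$.
\end{lem}

\begin{proof}
The function $\overline{\widehat{g}}$ is the finite sum of the test functions
$\gamma_{i}=\overline{\varphi_{i}\widehat{g}}$. Fix $\chi\in\D(\Orb)$ with
$\chi=1$ on $Q$, so that $\gamma_{i}=\chi_{h_{i}}^{2}\gamma_{i}$. We use
\eqref{eq:young}, then the supremum bound of Proposition \ref{prop:norms} for
the window $\chi$ together with \eqref{eq:dilate}, and finally
\eqref{eq:control}:
\begin{align*}
|T(\gamma_{i})|=|(\chi_{h_{i}}T)(\chi_{h_{i}}\gamma_{i})|
&\leq\FL{\chi_{h_{i}}T}{p}\,\FL{\chi_{h_{i}}}{p'}\,\FL{\gamma_{i}}{1}\\
&\lesssim\frac{\|T\|_{\D}}{m(h_{i})}\,|\det h_{i}|^{-1/p}\,
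\FL{\varphi_{i}\widehat{g}}{1}
\lesssim\|T\|_{\D}\,\omega(h_{i})\FL{\varphi_{i}\widehat{g}}{1}.
\end{align*}
Sum over $i$ and apply \eqref{eq:test}.
\end{proof}

We can now prove the theorem, including the description of the inverse given in
\cite{FV}. For that description, give $\F(\D(\Orb))$ the topology carried over
from $\D(\Orb)$. Let $\widetilde{\Co}(L_{v}^{p,q})$ be the space of all
$\Lambda\in(\F(\D(\Orb)))'$ for which
$(x,h)\mapsto\Lambda\big(\overline{\pi(x,h)\psi}\big)$ lies in $L_{v}^{p,q}$,
normed by the norm of this function. For $f\in\Res$ and
$\phi\in\F(\D(\Orb))$, put $(\Theta f)(\phi)=f(\overline{\phi})$.

\begin{thm}[{Führ and Voigtlaender \cite[Theorems 37, 38 and 43]{FV}}]
\label{thm:main}
Let $H$ and $v$ be as in Section \ref{sec:prelim}, and let $p,q\in[1,\infty]$.
Let $\mathcal{Q}$ be a decomposition covering of $\Orb$ induced by $H$, and let
$u$ be a transplant of
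$h\mapsto|\det h^{-1}|^{\frac{1}{2}-\frac{1}{q}}\,v(h^{-1})$. Then
\[
\F:\Co(L_{v}^{p,q})\to\Dec
\]
is an isomorphism of Banach spaces. Moreover,
$\Theta:\Co(L_{v}^{p,q})\to\widetilde{\Co}(L_{v}^{p,q})$ is an isometric
bijection, and the inverse of $\F$ is $T\mapsto\Theta^{-1}(T\circ\F^{-1})$.
\end{thm}

\begin{proof}
As shown in Section \ref{sec:covering}, we may assume $u_{i}=m(h_{i})$. Let
$f\in\Res$. For $\gamma\in\D(\Orb)$ supported in a compact set $K\subset\Orb$,
Lemma \ref{lem:dense}(a) gives
$|(\F f)(\gamma)|\leq C_{K}\|f\|_{\Res}\FL{\gamma}{1}$. Hence
$\F f\in\D'(\Orb)$. By definition of $\F f$,
\begin{equation}\label{eq:restrict}
f(g)=(\F f)\big(\overline{\widehat{g}}\big)\qquad\text{for all }g\in\Z.
\end{equation}
In particular $W_{\psi}f=\mathcal{W}(\F f)$, so \eqref{eq:main} yields
\begin{equation}\label{eq:iso}
\|f\|_{\Co}\asymp\|\F f\|_{\D}\qquad\text{for all }f\in\Res.
\end{equation}
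Since $\Z$ is dense in $\Hw$, \eqref{eq:restrict} shows that $\F$ is injective.
Given $T\in\Dec$, Lemmas \ref{lem:dense} and \ref{lem:pairing} show that the
antilinear functional $g\mapsto T\big(\overline{\widehat{g}}\big)$ on $\Z$
extends to some $f\in\Res$ with $\|f\|_{\Res}\lesssim\|T\|_{\D}$. Then
$\F f=T$, and $f\in\Co(L_{v}^{p,q})$ by \eqref{eq:iso}. Thus $\F$ is an
isomorphism of normed spaces.

We have also obtained $\|f\|_{\Res}\lesssim\|f\|_{\Co}$. A Cauchy sequence
$(f_{n})$ in $\Co(L_{v}^{p,q})$ therefore has a limit $f$ in $\Res$, and
$W_{\psi}f_{n}\to W_{\psi}f$ pointwise. Fatou's lemma gives
$\|f-f_{n}\|_{\Co}\leq\liminf_{j}\|f_{j}-f_{n}\|_{\Co}$, which tends to zero.
So both spaces are complete.

Finally, the elements of $(\F(\D(\Orb)))'$ are exactly the functionals
$T\circ\F^{-1}$ with $T\in\D'(\Orb)$. The identity
$\F^{-1}\overline{\phi}=\overline{\F\phi}$ gives
\[
(T\circ\F^{-1})\big(\overline{\pi(x,h)\psi}\big)=\mathcal{W}T(x,h)
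\qquad\text{and}\qquad\Theta f=(\F f)\circ\F^{-1}.
\]
By \eqref{eq:main}, the map $T\mapsto T\circ\F^{-1}$ is thus a bijection from
$\Dec$ onto $\widetilde{\Co}(L_{v}^{p,q})$, and $\Theta$ is $\F$ followed by
this bijection. It is isometric because $\mathcal{W}(\F f)=W_{\psi}f$.
\end{proof}

\section{Outlook}

Transitivity of the dual action was used only for Lemma \ref{lem:proper}, for
the first sentence of the proof of Lemma \ref{lem:expand}, and to define
transplants. Suppose instead that $\Orb$ is an open $H^{T}$-invariant set of
full measure on which $H$ acts properly, as for the integrably admissible
groups of \cite{FvV}. Then Lemma \ref{lem:proper} holds by assumption, and
Lemma \ref{lem:expand} holds whenever $\{a\neq0\}$ meets every orbit in $\Orb$.
The window $\chi$ of Lemma \ref{lem:pairing} has this property, since the sets
$Q_{i}$ cover $\Orb$. So the same proof gives Theorem \ref{thm:main} in this
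setting, with $u_{i}=m(h_{i})$, for each $\psi\in\Z$ such that
$\{\widehat{\psi}\neq0\}$ meets every orbit.

Like \cite{FV}, we have not treated the quasi-Banach range. For $p<1$, Young's
inequality in \eqref{eq:young} fails and would have to be replaced by a
convolution inequality for band-limited functions.

\end{document}
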